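# A short proof that every higher rank graph algebra is reflexive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kribs and Power proved that the weakly closed algebra $\mathfrak L_\Lambda$ of a higher rank graph $\Lambda$ is reflexive under a restriction on the vertices of $\Lambda$. Their proof uses Bercovici's hyper-reflexivity theorem. We give a short, self-contained proof that needs no restriction. It rests on one observation: each right creation operator is either a difference of two idempotents in the commutant, or the direct sum of a shift and a zero operator. We also shorten the proof of their theorem on semisimplicity and the radical.

## 1. Statements and background

Let $\mathbb N=\{0,1,2,\dots\}$. A *$k$-graph* [10] is a countable small category $\Lambda$ with a functor $d:\Lambda\to\mathbb N^k$ such that, whenever $d(\nu)=p+q$, there is a unique factorization $\nu=\lambda\mu$ with $d(\lambda)=p$ and $d(\mu)=q$.

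A morphism $\lambda$ is a *path* from its source $s(\lambda)$ to its range $r(\lambda)$, and $\lambda\mu$ is defined when $s(\lambda)=r(\mu)$. The *length* $|\lambda|$ is the sum of the coordinates of $d(\lambda)$. The paths of length $0$ are the identities, called *vertices*. The paths of length $1$ are *edges*. A *cycle at $v$* is a path with source and range $v$, possibly $v$ itself.

Unique factorization implies left and right cancellation. So on the Hilbert space $\mathcal H$ with orthonormal basis $\{\xi_\lambda:\lambda\in\Lambda\}$ there are partial isometries
$$L_\lambda\xi_\mu=\xi_{\lambda\mu},\qquad R_\mu\xi_\lambda=\xi_{\lambda\mu},$$
where $\xi_{\lambda\mu}=0$ if $\lambda\mu$ is undefined. For vertices $v$, the operators $L_v$ and $R_v$ are projections, and $\sum_vL_v=I$ strongly.

Let $\mathfrak L=\mathfrak L_\Lambda$ be the closed span of the $L_\lambda$ in the weak operator topology (WOT). By associativity, every $R_\mu$ commutes with $\mathfrak L$. Write $\operatorname{Alg}\operatorname{Lat}\mathfrak L$ for the set of bounded operators that preserve every closed $\mathfrak L$-invariant subspace.

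**Theorem A.** *For every $k$-graph $\Lambda$, the algebra $\mathfrak L$ is reflexive: $\operatorname{Alg}\operatorname{Lat}\mathfrak L=\mathfrak L$.*

An edge $e$ *lies on a cycle* if some cycle has the form $\alpha e\beta$. Let $\mathfrak J$ be the WOT-closed two-sided ideal of $\mathfrak L$ generated by the $L_e$ for which the edge $e$ lies on no cycle.

**Theorem B** (Kribs–Power). *The algebra $\mathfrak L$ is semisimple if and only if every edge lies on a cycle. If $\Lambda$ has $n<\infty$ vertices, then $\operatorname{rad}\mathfrak L=\mathfrak J$ and $\mathfrak J^n=0$.*

### Previous results

In rank one, reflexivity is due to Sarason [11] for $H^\infty$, to Arias and Popescu [1] for one vertex with several loops (see also Davidson and Pitts [6]), and to Kribs and Power [8] for all directed graphs.

In higher rank, Kribs and Power [9, Theorem 5.4] proved reflexivity provided that no vertex $v$ has all three of the following properties:

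1. Every edge with range $v$ is a loop.
2. There is at most one loop edge of each degree at $v$.
3. There are distinct loop edges $\mu,\mu'$ at $v$, and paths $\lambda,\lambda'$ that immediately leave $v$, with $\lambda\mu=\lambda'\mu'$.

This is also the result recorded in the survey [5]. Bukoski [4] extended the construction to categories of paths, gave conditions for semisimplicity, and proved reflexivity for a class of examples. Related reflexivity theorems concern Hardy algebras of correspondences [7] and semicrossed products [3]. I know of no earlier proof of reflexivity for all $k$-graphs. Theorem B is [9, Theorem 6.2].

### What is new

The main contribution is the proof of Theorem A, which is simpler than the known proof and removes its hypothesis.

The proof in [9] first identifies the commutants of the left and right algebras. It then builds isometries with orthogonal ranges from pairs of cycles, applies Bercovici's theorem [2], and treats $H^\infty(\mathbb T^k)$ separately. Finally it compares Fourier coefficients through a case analysis of vertices and compressions to one-vertex subgraphs. The graph hypothesis enters in that last step.

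We keep only the standard Fejér argument for the commutant [6, 8, 9], proved in full as Lemma 3. Lemmas 1 and 2 replace everything else. Lemma 1 is a folklore form of Sarason's eigenvector argument, and the range of the operator $R_v+R_\mu$ is already used in [9]. The new step is to use the eigenspaces of **one operator $R_\mu^*$ at a time**, in place of joint eigenvectors of the $L_\lambda^*$. The commutation relations of $\Lambda$ then play no role.

For Theorem B the gain is more modest, and the leading-coefficient idea is that of [8, 9]. We first compress to a single vertex and then use a single well-ordering. One computation then replaces the combinatorial lemma and the two separate extremal arguments of [9]. We make no claim about hyper-reflexivity.

## 2. Proof of Theorem A

**Lemma 1.** *Suppose that a bounded operator $T$ commutes with $\mathfrak L$, and that the eigenvectors of $T^*$ span a dense subspace of $\mathcal H$. Then $T$ commutes with every $A\in\operatorname{Alg}\operatorname{Lat}\mathfrak L$.*

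*Proof.* An eigenspace $E=\ker(T^*-zI)$ is invariant under $\mathfrak L^*$. So $E^\perp$ is invariant under $\mathfrak L$, hence under $A$, and therefore $A^*E\subseteq E$. On $E$, both $T^*A^*$ and $A^*T^*$ equal $zA^*$. The eigenspaces have dense span, so $T^*A^*=A^*T^*$. ∎

The lemma applies to every idempotent $T$ commuting with $\mathfrak L$, because then $\mathcal H=\ker T^*+\ker(T^*-I)$.

**Lemma 2.** *Every $A\in\operatorname{Alg}\operatorname{Lat}\mathfrak L$ commutes with every $R_\mu$.*

*Proof.* Put $v=r(\mu)$. By Lemma 1, $A$ commutes with the projection $R_v$. So we may assume $|\mu|>0$.

Suppose $s(\mu)\ne v$. Then $R_\mu R_v=R_\mu$ and $R_vR_\mu=R_\mu^2=0$, so $R_v+R_\mu$ is idempotent. Thus $A$ commutes with $R_v+R_\mu$, and hence with $R_\mu$.

Suppose $s(\mu)=v$. By Lemma 1, it suffices to show that each $\xi_\nu$ lies in the closed span of the eigenvectors of $R_\mu^*$. If $s(\nu)\neq v$, then $R_\mu^*\xi_\nu=0$. Otherwise write $\nu=\lambda\mu^m$ with $m\ge0$ maximal, which is possible since $|\mu|>0$. Then $R_\mu^*\xi_\lambda=0$. The paths $\lambda\mu^j$ have distinct lengths, so the vectors
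$$\eta_z=\sum_{j\ge0}z^j\xi_{\lambda\mu^j}\qquad(|z|<1)$$
belong to $\mathcal H$, and they satisfy $R_\mu^*\eta_z=z\eta_z$. If $h$ is orthogonal to all of them, then the power series $\sum_j z^j\langle\xi_{\lambda\mu^j},h\rangle$ vanishes identically, so $h\perp\xi_\nu$. Hence $\xi_\nu$ lies in their closed span. ∎

**Lemma 3.** *Suppose that a bounded operator $A$ commutes with every $R_\mu$. Put $a_\lambda=\langle A\xi_{s(\lambda)},\xi_\lambda\rangle$. Then*
$$A\xi_\mu=\sum_{s(\lambda)=r(\mu)}a_\lambda\xi_{\lambda\mu}\qquad(\mu\in\Lambda),\tag{1}$$
*and $A$ lies in the WOT-closed span of $\{L_\lambda:a_\lambda\ne0\}$.*

*Proof.* Formula (1) follows from $A\xi_\mu=AR_\mu\xi_{r(\mu)}=R_\mu A\xi_{r(\mu)}$.

Since $A=\sum_vAL_v$ strongly, it suffices to show that each $AL_v$ lies in the stated closed span. Fix $v$ and put
$$A_N=\sum_{s(\lambda)=v,\ |\lambda|<N}\Bigl(1-\frac{|\lambda|}N\Bigr)a_\lambda L_\lambda .\tag{2}$$
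This sum converges in norm. Indeed, only finitely many degrees occur, and $\sum_{s(\lambda)=v}|a_\lambda|^2\le\|A\|^2$. Within a fixed degree, the $L_\lambda$ have orthogonal ranges by unique factorization, so $\|\sum c_\lambda L_\lambda\|^2\le\sum|c_\lambda|^2$.

For $z\in\mathbb T$, define a unitary by $U_z\xi_\lambda=z^{|\lambda|}\xi_\lambda$. The Fejér kernel $K_N(z)=\sum_{|j|<N}(1-|j|/N)z^j$ is nonnegative and has integral $1$ for normalized Haar measure. Applying (1) to each basis vector gives
$$A_N=\int_{\mathbb T}K_N(z)\,U_zAL_vU_z^*\,dz,$$
with the integral taken strongly. Hence $\|A_N\|\le\|A\|$. By (1) again, $A_N\xi_\mu\to AL_v\xi_\mu$ for every $\mu$. So $A_N\to AL_v$ strongly. ∎

Lemmas 2 and 3 give
$$\mathfrak L\subseteq\operatorname{Alg}\operatorname{Lat}\mathfrak L\subseteq\{R_\mu:\mu\in\Lambda\}'\subseteq\mathfrak L,$$
where the prime denotes the commutant. This proves Theorem A. ∎

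## 3. Proof of Theorem B

We use the standard description of the Jacobson radical of a unital Banach algebra. It is a two-sided ideal, and $X$ belongs to it if and only if $AX$ is quasinilpotent for every $A$ in the algebra.

Call a path $\lambda$ *returning* if there is a path from $r(\lambda)$ to $s(\lambda)$. A product $\alpha\beta$ is returning if and only if both factors are. Indeed, return paths for the factors can be composed. Conversely, a return path $\rho$ for $\alpha\beta$ gives the return paths $\beta\rho$ for $\alpha$ and $\rho\alpha$ for $\beta$.

In particular, an edge is returning exactly when it lies on a cycle. Every path of positive length is a product of edges, so the non-returning paths are exactly the paths $\alpha e\beta$ with $e$ an edge on no cycle. Therefore
$$\mathfrak J=\overline{\operatorname{span}}^{\,\mathrm{WOT}}\{L_\lambda:\lambda\text{ is not returning}\}.\tag{3}$$

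**Step 1: $\operatorname{rad}\mathfrak L\subseteq\mathfrak J$.** Let $A\in\mathfrak L\setminus\mathfrak J$. By Lemma 3 and (3), $a_\lambda\ne0$ for some returning $\lambda$. Choose $\rho$ so that $\rho\lambda$ is a cycle at $v=s(\lambda)$, and put $B=L_\rho AL_v$. Since $B=L_vBL_v$, its coefficients $b_\nu$ vanish unless $\nu$ is a cycle at $v$. Also $b_{\rho\lambda}=a_\lambda\ne0$.

The lexicographic order on $\mathbb N^k$ is a well-ordering, and addition preserves its strict inequalities. Choose $\gamma$ of least degree in this order subject to $b_\gamma\ne0$. Iterating (1) gives the finite sum
$$\langle B^m\xi_v,\xi_{\gamma^m}\rangle=\sum_{\nu_1\cdots\nu_m=\gamma^m}b_{\nu_1}\cdots b_{\nu_m}.$$
In a nonzero term, each $d(\nu_i)$ is at least $d(\gamma)$, while $\sum_i d(\nu_i)=m\,d(\gamma)$. So $d(\nu_i)=d(\gamma)$ for all $i$, and unique factorization gives $\nu_i=\gamma$.

The sum therefore equals $b_\gamma^m$, and $\|B^m\|^{1/m}\ge|b_\gamma|>0$ for all $m$. Thus $B\notin\operatorname{rad}\mathfrak L$, and so $A\notin\operatorname{rad}\mathfrak L$.

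**Step 2: semisimplicity.** If every edge lies on a cycle, then $\mathfrak J=0$, and $\mathfrak L$ is semisimple by Step 1. If an edge $e$ lies on no cycle, then $L_eL_\lambda L_e=0$ for all $\lambda$, and hence $L_e\mathfrak LL_e=0$. So $(AL_e)^2=0$ for all $A\in\mathfrak L$, and $0\ne L_e\in\operatorname{rad}\mathfrak L$.

**Step 3: finitely many vertices.** Suppose there are $n$ vertices. Let $h(v)\in\{1,\dots,n\}$ be the number of vertices reachable by a path from $v$, including $v$ itself. If $\lambda$ is not returning, then $h(r(\lambda))<h(s(\lambda))$. Put
$$\mathcal H_j=\overline{\operatorname{span}}\{\xi_\mu:h(r(\mu))\le j\}\qquad(0\le j\le n).$$
By (3), $\mathfrak J\mathcal H_j\subseteq\mathcal H_{j-1}$ for $j\ge1$. Since $\mathcal H_n=\mathcal H$ and $\mathcal H_0=0$, we get $\mathfrak J^n=0$. A nilpotent ideal lies in the radical, so Step 1 gives $\operatorname{rad}\mathfrak L=\mathfrak J$. ∎

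## 4. Two remarks

**Theorem A covers graphs excluded in [9].** Take two vertices $v,w$. For each $p\in\mathbb N^2$, take one cycle $c_p$ of degree $p$ at $v$, with $c_0=v$. For each $p\ne0$, take one path $t_p$ of degree $p$ from $v$ to $w$. The rules $c_pc_q=c_{p+q}$ and $t_pc_q=t_{p+q}$ define a $2$-graph. Its vertex $v$ has all three properties listed in Section 1, the third because
$$t_{(1,0)}c_{(0,1)}=t_{(0,1)}c_{(1,0)}.$$

**Theorem A needs very little of the factorization property.** Lemmas 1 and 2 use only cancellation and an additive length $|\cdot|:\Lambda\to\mathbb N$ that vanishes exactly on the identities. Beyond these, Lemma 3 uses unique factorization only for the convergence of (2). That sum is finite if each vertex is the source of finitely many paths of each length. So the same proof gives reflexivity for every countable left and right cancellative category with such a length and this finiteness property. In particular, it applies to the categories of paths in [4] that meet these conditions.
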